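\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hd}{\mathbf{d}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}

\newtheorem{main_theorem}{Theorem}
\renewcommand{\themain_theorem}{\Alph{main_theorem}}
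\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Slowly oscillating coefficients: the optimal range]{Orthogonal polynomials with slowly oscillating recurrence coefficients: the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study orthonormal polynomials whose $N$-step transfer matrices are bounded and have a difference of some order in $\ell^q$, with a weight if the recurrence coefficients are unbounded. The matrices need not converge. On the set where they are eventually uniformly elliptic we find the density of an orthogonality measure, prove a local Szeg\H{o} condition, and determine the asymptotic behavior of the polynomials. The asymptotic formula holds uniformly for $q=1$, almost everywhere for $q<2$, and in the mean square for $q\le2$. None of these ranges can be extended. The uniform result also holds in a class of infinite order, with a sharp logarithmic threshold.
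\end{abstract}

\maketitle

\section{Introduction}
A positive sequence $(a_n:n\in\NN_0)$ and a real sequence $(b_n:n\in\NN_0)$ determine the recurrence
\begin{equation}\label{eq:rec}
a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}=xu_n,\qquad n\ge1.
\end{equation}
For $x\in\RR$, its non-zero real solutions are called generalized eigenvectors. The solution with $p_0(x)=1$ and $p_1(x)=(x-b_0)/a_0$ consists of polynomials, which are orthonormal with respect to at least one probability measure on $\RR$. Under the Carleman condition $\sum 1/a_n=\infty$ this measure is unique, and it is the spectral measure of the Jacobi matrix $A$ with diagonal $(b_n)$ and off-diagonal $(a_n)$. The Lebesgue decomposition of a measure is written as $\nu=\nu'\ud x+\nu_{\mathrm s}$.

Fix $N\in\NN$ and $i\in\{0,\dots,N-1\}$. For $n\ge1$ we set
\[
B_n(x)=\begin{pmatrix}0&1\\-\frac{a_{n-1}}{a_n}&\frac{x-b_n}{a_n}\end{pmatrix},\qquad
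Y_n=B_{nN+i+N-1}\cdots B_{nN+i},\qquad \fa_n=a_{nN+i-1}.
\]
Thus $Y_n$ maps $(u_{nN+i-1},u_{nN+i})^t$ to the same vector with $n+1$ in place of $n$, and $\det Y_n=\fa_n/\fa_{n+1}$. We regard $Y_n$ as an element of the finite-dimensional space $\calP$ of $2\times2$ matrix polynomials of degree at most $N$, equipped with any norm. We write $\Delta Y_n=Y_{n+1}-Y_n$ and $\discr Y=(\tr Y)^2-4\det Y$.

\'Swiderski and Trojan \cite[Theorem C]{ST} found the asymptotic behavior of $p_{nN+i}$, uniformly on a compact interval $K$, under the following assumptions: $Y_n$ converges on $K$ to a matrix with negative discriminant, $\fa_{n+1}/\fa_n\to1$, and for some $r\in\NN$ the sequence $(Y_n)$ is in the Stolz class, that is, $\sum_n\|\Delta^jY_n\|^{r/j}<\infty$ for $j=1,\dots,r$. In this article we remove both convergence assumptions and determine how far the summability can be relaxed.

\begin{definition}\label{def:class}
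Let $(Y_n)$ be bounded in $\calP$. For $r\in\NN$ and $q\ge1$, we say that $(Y_n)\in\calD_r^q$ if
\begin{equation}\label{eq:Dq}
\sum_{n\ge1}(1+\fa_n)^{q-1}\|\Delta^rY_n\|^q<\infty.
\end{equation}
We say that $(Y_n)\in\calD_\infty^1$ if
\begin{equation}\label{eq:Dinf}
\lim_{n\to\infty}\ \log n\cdot\max_{1\le j\le\log n}\Big(\frac{\|\Delta^jY_n\|}{j!}\Big)^{1/j}=0.
\end{equation}
Statements about $\calD_r^q$ include the case $(r,q)=(\infty,1)$.
\end{definition}

The weight in \eqref{eq:Dq} plays no role if $q=1$ or if $(\fa_n)$ is bounded. The Stolz class of order $r$ is contained in $\calD_r^1$. Our results hold on the set
\[
\Lambda=\Big\{x\in\RR:\limsup_{n\to\infty}\discr Y_n(x)<0\Big\},
\]
which is open because $(Y_n)$ is bounded in $\calP$. We begin with generalized eigenvectors.

\begin{main_theorem}\label{thm:A}
Let $(Y_n)\in\calD_r^q$ with $1\le q<2$. For almost every $x\in\Lambda$ there is $c>1$ such that every generalized eigenvector associated with $x$ satisfies
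\[
c^{-1}(u_0^2+u_1^2)\le\fa_n\big(u_{nN+i-1}^2+u_{nN+i}^2\big)\le c(u_0^2+u_1^2),\qquad n\ge1.
\]
If $q=1$, this holds for every $x\in\Lambda$, with $c$ uniform on compact subsets.
\end{main_theorem}

For $q=1$ and finite $r$, bounds of this kind go back to Stolz \cite{Stolz}, who treated $a_n\equiv1$ without assuming convergence; see \cite{Mosz,ST} for extensions. For $1<q<2$, Kim and Kiselev \cite{KK} obtained almost everywhere asymptotics when $a_n\equiv1$ and $N=r=1$. Earlier, Christ and Kiselev \cite{CK} had treated Schr\"odinger operators on the half-line whose potential tends to zero and has a derivative of some order in $L^q$, $q<2$.

The second theorem expresses the density through the shifted Tur\'an determinants. Let
\[
g_n=\frac{2\pi\fa_n}{\sqrt{-\discr Y_n}}\,\big|p_kp_{k+N-1}-p_{k-1}p_{k+N}\big|,\qquad k=nN+i.
\]

\begin{main_theorem}\label{thm:B}
Let $(Y_n)\in\calD_r^q$ with $1\le q\le2$, and let $\Lambda\ne\emptyset$. There is a probability measure $\nu$ with respect to which $(p_n)$ are orthonormal and such that, for every compact interval $K\subset\Lambda$,
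\[
\int_K\log\nu'(x)\ud x>-\infty\qquad\text{and}\qquad\lim_{n\to\infty}\int_K|g_n(x)\nu'(x)-1|\ud x=0.
\]
If $q<2$, then $g_n\to1/\nu'$ almost everywhere on $K$. If $q=1$, then $\nu$ is absolutely continuous on $K$ with a continuous positive density, and the convergence is uniform.
\end{main_theorem}

The exponent $q=2$ has been studied since the work of Deift and Killip \cite{DK}. For first differences and bounded coefficients, the local Szeg\H{o} condition was proved by Denisov \cite{Den09}, which settled a conjecture of Last, and then in greater generality by Kaluzhny and Shamis \cite{KS} and by Last and Luki\'c \cite[Theorem 1.2]{LL}. Higher differences appear in higher-order sum rules, see e.g.\ \cite{GZ}, but there the perturbation itself must belong to some $\ell^s$. To our knowledge, for $q=2$ and $r\ge2$ even the presence of absolutely continuous spectrum was not known without such a decay assumption, already for $a_n\equiv1$.

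Our main result is the following.

\begin{main_theorem}\label{thm:C}
Let $(Y_n)\in\calD_r^q$ with $1\le q\le2$, let $K\subset\Lambda$ be a compact interval, and let $\nu$ be the measure from Theorem~\ref{thm:B}. There are $M\in\NN$, continuous functions $\theta_j:K\to(0,\pi)$, and a measurable function $\eta:K\to\RR$ such that the remainder in
\begin{equation}\label{eq:main}
\sqrt{\fa_n}\,p_{nN+i}(x)=\sqrt{\frac{2\big|[Y_n(x)]_{2,1}\big|}{\pi\nu'(x)\sqrt{-\discr Y_n(x)}}}\,
\sin\Big(\sum_{j=M}^{n-1}\theta_j(x)+\eta(x)\Big)+\calR_n(x)
\end{equation}
has the following properties.
\begin{enumerate}[(i)]
\item $\displaystyle\int_K\calR_n^2\,\nu'\ud x+\int_K\fa_np_{nN+i}^2\ud\nu_{\mathrm s}\to0$.
\item If $q<2$, then $\calR_n\to0$ almost everywhere on $K$.
\item If $q=1$, then $\eta$ is continuous and $\calR_n\to0$ uniformly on $K$.
\end{enumerate}
The phases are given explicitly by \eqref{eq:theta}. For finite $r$, the function $\theta_j$ depends only on $Y_j,\dots,Y_{j+2r+3}$. Moreover,
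\begin{equation}\label{eq:thetalim}
\lim_{j\to\infty}\sup_K\Big|\theta_j-\arccos\frac{\tr Y_j}{2\sqrt{\det Y_j}}\Big|=0.
\end{equation}
\end{main_theorem}

Part (iii) contains \cite[Theorem C]{ST}, whose predecessors for $r=1$ are \cite{MNT,GVA,AG}. The closest result to part (i) that we know is the mean square asymptotic formula of Damanik and Simon \cite{DS}, for a class of $\ell^2$ perturbations of the free matrix. The next theorem shows that each of the three ranges of $q$ is optimal, and so are the threshold in \eqref{eq:Dinf} and the exponent of the weight in \eqref{eq:Dq}.

\begin{main_theorem}\label{thm:D}
Let $N=1$ and $i=0$.
\begin{enumerate}[(i)]
\item There are coefficients with $\Lambda=(-2,2)$ and $(Y_n)\in\calD_1^q$ for all $q>1$, such that $\nu(\{0\})>0$ and $p_n(0)\to0$.
\item There are coefficients with $(a_n-1),(b_n)\in\ell^2$ such that, for any $r\in\NN$ and any $\eta$, the sequence $\calR_n(x)$ fails to tend to zero for almost every $x\in[-1,1]$.
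\item For every $q>2$ there is $(b_n)\in\ell^q$ such that, with $a_n\equiv1$, the orthogonality measure is pure point and the sequence in \eqref{eq:Dinf} is bounded.
\item There are coefficients with $(Y_n)$ bounded, $\Lambda=\RR$, and $\sum(1+\fa_n)^t\|\Delta Y_n\|^q<\infty$ whenever $t<q-1$, whose unique orthogonality measure vanishes on $(-1,1)$.
\end{enumerate}
\end{main_theorem}

Part (ii) adapts to real coefficients the recent counterexample of Denisov \cite{Den26} to the strong nonlinear Carleson conjecture, and part (iii) rests on \cite{KLS}. The set $\Lambda$ cannot be enlarged in general either; see Corollary~\ref{cor:bounded} and \cite[Theorem 1.5]{LL}. We do not know whether Theorem~\ref{thm:A} holds for $q=2$. Already for $\ell^2$ perturbations this is a weak form of the nonlinear Carleson problem, and our example does not decide it.

Here are two examples with $a_n\equiv1$. If $b_n=\cos(n^\gamma)+c_n$, where $0<\gamma<1$ and $(c_n)\in\ell^2$, then Theorem~\ref{thm:C}(i) holds on $\Lambda=(-1,1)$. If
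\begin{equation}\label{eq:example}
b_n=\frac{\cos(n/\log^\gamma n)}{\log n},\qquad n\ge2,\quad\gamma>1,
\end{equation}
then Theorem~\ref{thm:C}(iii) holds on $\Lambda=(-2,2)$, although $(b_n)$ lies in no Stolz class of finite order.

The article is organized as follows. Section~\ref{sec:stolz} compares slowly oscillating sequences with polynomials. In Section~\ref{sec:diag} we use this to construct an approximate solution of the Riccati equation. Section~\ref{sec:sum} contains the main estimate, which comes from the contraction of the hyperbolic metric. The measure $\nu$ is constructed in Section~\ref{sec:approx}. Theorems~\ref{thm:A}--\ref{thm:C} are proved in Section~\ref{sec:exact} and Theorem~\ref{thm:D} in Section~\ref{sec:sharp}. Applications are given in Section~\ref{sec:appl}.

\subsection{Notation}
The letters $c,C$ stand for positive constants that may depend on the coefficients and on $K$. We put $\sigma_n=1+\fa_n$ and $f^*(z)=\overline{f(\bar z)}$. The imaginary unit is $\ii$, and $\Log$, $\Arg$ are principal branches. A matrix acts on the Riemann sphere by $Y\cdot\zeta=(Y_{11}\zeta+Y_{12})/(Y_{21}\zeta+Y_{22})$. The hyperbolic distance $\hd$ on the upper half-plane $\CC_+$ is normalized by
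\[
\sinh^2\frac{\hd(\zeta,w)}2=\frac{|\zeta-w|^2}{4\Im\zeta\Im w},\qquad\text{so that}\qquad
\tanh\frac{\hd(\zeta,w)}2=\Big|\frac{\zeta-w}{\zeta-\bar w}\Big|.
\]
By the Schwarz--Pick lemma, holomorphic self-maps of $\CC_+$ do not increase $\hd$.

\section{Stolz classes}\label{sec:stolz}
Let $(\xi_n)$ be a bounded sequence in a finite-dimensional complex normed space. For $s\in\NN_0$ we set
\[
P_{n,s}(t)=\sum_{j=0}^s\binom tj\Delta^j\xi_n,\qquad
h_{n,s}=2^{-n}+\max_{1\le j\le s}\Big(\frac{\|\Delta^j\xi_n\|}{j!}\Big)^{1/j},
\]
the empty maximum being zero. The Newton polynomial $P_{n,s}$ satisfies $P_{n,s}(j)=\xi_{n+j}$ for $0\le j\le s$. Since $j!\,|\binom tj|\le(|t|+s)^j$, for $t\in\CC$ we have
\begin{equation}\label{eq:newton1}
\|P_{n,s}(t)-\xi_n\|\le2(|t|+s)h_{n,s}\qquad\text{if }(|t|+s)h_{n,s}\le\tfrac12.
\end{equation}
For $j\in\NN_0$, the discrete Taylor formula gives
\begin{equation}\label{eq:newton2}
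\|\xi_{n+j}-P_{n,r-1}(j)\|=\Big\|\sum_{l=0}^{j-r}\binom{j-1-l}{r-1}\Delta^r\xi_{n+l}\Big\|\le j^r\max_{0\le l\le j}\|\Delta^r\xi_{n+l}\|.
\end{equation}

The following crude Gagliardo--Nirenberg inequality explains why \eqref{eq:Dq} involves no lower differences.

\begin{lemma}\label{lem:GN}
If $(\xi_n)$ is bounded and $(\Delta^r\xi_n)\in\ell^2$, then $\sum_nh_{n,r-1}^{2r+2}<\infty$. In particular, $(\Delta\xi_n)\in\ell^{2r+2}$.
\end{lemma}
\begin{proof}
Let $L\in\NN$, and suppose that $\|\Delta^r\xi_m\|\le L^{-r}$ for $n\le m\le n+rL$. By \eqref{eq:newton2}, the polynomial $t\mapsto P_{n,r-1}(Lt)$ is bounded by a constant at $t=0,\dots,r-1$. Its degree is less than $r$, so its coefficients are bounded. Hence $\|P_{n,r-1}^{(j)}\|\le CL^{-j}$ on $[0,r]$. For $j<r$, the difference $\Delta^j\xi_n$ is an average of $P_{n,r-1}^{(j)}$ over $[0,j]$, and therefore $h_{n,r-1}\le2^{-n}+C/L$.

At most $CL^{2r}$ indices $m$ satisfy $\|\Delta^r\xi_m\|>L^{-r}$. So the supposition fails for at most $CL^{2r+1}$ values of $n$. Summing over $L=1,2,4,\dots$ completes the proof.
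\end{proof}

\section{Iterated diagonalization}\label{sec:diag}
In Sections~\ref{sec:diag}--\ref{sec:exact} we assume that $(Y_n)\in\calD_r^q$ with $1\le q\le2$. Then $\Delta Y_n\to0$, by Lemma~\ref{lem:GN} or by \eqref{eq:Dinf}. We fix a compact interval $K\subset\Lambda$ and an interval $I=[x_-,x_+]\subset\Lambda$ containing $K$ in its interior. The integer $M$ will be increased finitely many times.

By equicontinuity, for $x\in I$ and $n\ge M$ the matrices $Y_n(x)$ lie in a compact set $\calE$ of real matrices with negative discriminant. On $\calE$ we have $Y_{21}\ne0$ and $\det Y>0$. In particular,
\begin{equation}\label{eq:sigma}
c\sigma_n\le\sigma_{n+1}\le C\sigma_n.
\end{equation}
The equation $Y\cdot w=w+d$ is quadratic in $w$. For $Y\in\calE$ and $d=0$ it has two non-real conjugate roots. Hence there is $\delta>0$ such that, for complex $Y$ and $d$ with $\dist(Y,\calE)<\delta$ and $|d|<\delta$, it has exactly one root $W(Y,d)$ in $\CC_+$, the function $W$ is holomorphic and Lipschitz, and
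\[
\Im W\ge\delta,\qquad|W|\le\delta^{-1},\qquad|Y_{21}W+Y_{22}|\ge\delta,\qquad|\det Y|\ge\delta.
\]
Choose $0<y_0<1$ so that $\dist(Y_n(z),\calE)<\delta/2$ for $n\ge M$ and $z$ in
\[
\Omega=\{z\in\CC:\dist(z,I)<2y_0\}.
\]
We solve the Riccati equation $Y_n\cdot w_n=w_{n+1}$ approximately by the iteration
\begin{equation}\label{eq:iter}
w_n^{(-1)}=0,\qquad w_n^{(s)}=W\big(Y_n,w_{n+1}^{(s-1)}-w_n^{(s-1)}\big).
\end{equation}
Thus $w_n^{(s)}$ depends only on $Y_n,\dots,Y_{n+s}$, and $\hat w_n=w_n^{(0)}$ is the fixed point of $Y_n$ in $\CC_+$. This is a scalar form of the iterated diagonalization of \cite{Stolz,ST}. We estimate it by Cauchy's inequality on shrinking discs, as is customary in adiabatic theory \cite{Nenciu}.

\begin{lemma}\label{lem:iter}
There is $C_0>2$ with the following property. Let $s\in\NN$ and $\rho\ge C_0s$. Let $G$ be a holomorphic matrix function on $|t|<\rho$ with $\dist(G(t),\calE)<\delta$. Then the functions
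\[
v_{-1}=0,\qquad v_j(t)=W\big(G(t),v_{j-1}(t+1)-v_{j-1}(t)\big),\qquad0\le j\le s,
\]
are well defined on $|t|<\rho/2$, where they satisfy $|v_j-v_{j-1}|\le C(C_0s/\rho)^j$ and $|v_j-v_0|\le Cs/\rho$.
\end{lemma}
\begin{proof}
Let $\kappa=\rho/(2s)$ and $D_j=\{|t|<\rho-j\kappa\}$. If $\kappa\ge2$ and $g$ is holomorphic on $D_j$, then
\[
\sup_{t\in D_{j+1}}|g(t+1)-g(t)|\le2\kappa^{-1}\sup_{D_j}|g|.
\]
Take $g=v_j$. Since $|v_j|\le\delta^{-1}$, for $C_0$ large we see inductively that $v_{j+1}$ is defined on $D_{j+1}$, and that $|v_{j+1}-v_0|\le C/\kappa$ there. Taking $g=v_j-v_{j-1}$ gives
\[
\sup_{D_{j+1}}|v_{j+1}-v_j|\le C\kappa^{-1}\sup_{D_j}|v_j-v_{j-1}|.\qedhere
\]
\end{proof}

Let $s_n=2r+2$ if $r$ is finite, and $s_n=\lfloor\log n\rfloor$ if $r=\infty$. We define
\[
w_n=w_n^{(s_n)},\qquad\eps_n=2^{-n}+\sup_\Omega|Y_n\cdot w_n-w_{n+1}|,\qquad F_n=\min\{\eps_n,\sigma_n^{q-1}\eps_n^q\}.
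\]

\begin{proposition}\label{prop:w}
If $M$ is large, then $w_n$ is well defined and holomorphic on $\Omega$ for $n\ge M$. Moreover, $\sup_\Omega|w_n-\hat w_n|\to0$ and $\sum_{n\ge M}F_n<\infty$.
\end{proposition}
\begin{proof}
Whenever the terms are defined, \eqref{eq:iter} gives
\begin{equation}\label{eq:defect}
Y_n\cdot w_n-w_{n+1}=\big(w_n^{(s_n)}-w_n^{(s_n-1)}\big)+\big(w_{n+1}^{(s_n-1)}-w_{n+1}^{(s_{n+1})}\big).
\end{equation}
We use the notation of Section~\ref{sec:stolz} with $\xi_n=Y_n$. All estimates below are uniform in $z\in\Omega$.

Let $r$ be finite and $R=2r+2$. Since $\Delta Y_n\to0$, induction on $s\le R$ shows that $w_n^{(s)}$ is defined for large $n$, and that $w_n^{(s)}-\hat w_n\to0$ and $\Delta w_n^{(s)}\to0$. Let $G(t)$ be $P_{n,r-1}(t)$ evaluated at $z$, and let $\rho=c/h_{n,r-1}$. If $c$ is small and $n$ is large, then by \eqref{eq:newton1} Lemma~\ref{lem:iter} applies with $s=R$. It yields $|v_R(0)-v_{R-1}(0)|\le Ch_{n,r-1}^R$. For $j\le R$, the number $v_j(0)$ is obtained from $G(0),\dots,G(j)$ in the same way as $w_n^{(j)}(z)$ is obtained from $Y_n(z),\dots,Y_{n+j}(z)$. As $W$ is Lipschitz, \eqref{eq:newton2} gives
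\[
|w_n^{(j)}(z)-v_j(0)|\le C\sum_{l=0}^R\|\Delta^rY_{n+l}\|.
\]
By \eqref{eq:defect} we obtain $\eps_n\le\eps_n'+\eps_n''$, where
\[
\eps_n'=C\sum_{l=0}^{R+1}\|\Delta^rY_{n+l}\|,\qquad\eps_n''=2^{-n}+C\big(h_{n,r-1}^R+h_{n+1,r-1}^R\big).
\]
Hence $F_n\le2^q\sigma_n^{q-1}(\eps_n')^q+2\eps_n''$. This is summable by \eqref{eq:Dq}, \eqref{eq:sigma} and Lemma~\ref{lem:GN}.

Let $r=\infty$. We now take for $G(t)$ the value of $P_{n,s_n}(t)$ at $z$, and $\rho=c/h_{n,s_n}$. By \eqref{eq:Dinf}, $s_n/\rho\to0$, so Lemma~\ref{lem:iter} applies with $s=s_n$ for large $n$. The interpolation is exact, so $w_n^{(j)}(z)$ is defined and equals $v_j(0)$ for $j\le s_n$. Thus $w_n-\hat w_n\to0$, and $|w_n^{(j)}-w_n^{(j-1)}|\le Ce^{-2j}$ for $j\le s_n$ and large $n$. Since $s_{n+1}-s_n\in\{0,1\}$, \eqref{eq:defect} gives $\eps_n\le Cn^{-2}$.
\end{proof}

In particular $\eps_n\to0$. We take $M$ so large that $\sum_{n\ge M}F_n\le1$ and $\eps_n\le1$ for $n\ge M$. Then
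\begin{equation}\label{eq:epsF}
\eps_n^q\le F_n.
\end{equation}

Let $e_n=(w_n,1)^t$. Since $\Im w_n\ge\delta$ and $\Im w_n^*\le-\delta$, the vectors $e_n,e_n^*$ form a uniformly non-degenerate basis of $\CC^2$. We have $Y_ne_n=\lambda_ne_{n+1}+O(\eps_n)$, where $\lambda_n=[Y_n]_{2,1}w_n+[Y_n]_{2,2}$ and $\delta\le|\lambda_n|\le C$. Therefore, for $M$ large, there are holomorphic functions $\alpha_n,\beta_n$ on $\Omega$ such that
\begin{equation}\label{eq:ab}
Y_n^{-1}e_{n+1}=\alpha_n(e_n+\beta_ne_n^*),\qquad\alpha_n=\lambda_n^{-1}+O(\eps_n),\qquad\beta_n=O(\eps_n),
\end{equation}
with $c\le|\alpha_n|\le C$ and $|\beta_n|\le\frac12$.

Since $\Delta Y_n\to0$, for $M$ large the sign $\varsigma$ of $[Y_n(x)]_{2,1}$ is the same for all $x\in I$ and $n\ge M$. On $I$ we have
\begin{equation}\label{eq:imw}
\Im\hat w_n=\frac{\sqrt{-\discr Y_n}}{2|[Y_n]_{2,1}|},\qquad
\lambda_n=\tfrac12\big(\tr Y_n+\ii\varsigma\sqrt{-\discr Y_n}\big)+o(1),
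\end{equation}
uniformly. Hence, for $M$ large, the phases
\begin{equation}\label{eq:theta}
\theta_n(x)=-\varsigma\Arg\alpha_n(x),\qquad x\in I,
\end{equation}
are continuous, take values in $(0,\pi)$, and satisfy \eqref{eq:thetalim}.

\section{A local sum rule}\label{sec:sum}
Let $Q=\{x+\ii y:x_-<x<x_+,\ 0<y<y_0\}$. Let $\Gamma$ be the path from $x_-$ to $x_+$ along the three non-real sides of $Q$, and put $\chi(z)=(z-x_-)(x_+-z)$. Then $|\chi(z)|\le C\Im z$ on $\Gamma$. Recovering boundary integrals from estimates in such a domain is the strategy of \cite{Killip,Den09}. Here the estimates come from the following identity:
\begin{equation}\label{eq:onestep}
B_n(z)^{-1}\cdot\zeta=\frac{z-b_n}{a_{n-1}}-\frac{a_n}{a_{n-1}\zeta}.
\end{equation}
It shows that, for $y=\Im z\ge0$, the map $T_j\zeta=Y_j(z)^{-1}\cdot\zeta$ is a holomorphic self-map of $\CC_+$ followed by the translation by $\ii y/\fa_j$.

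Fix $M\le k<l$. For $z\in\overline Q$ and $k\le j\le l$ we define $\zeta_j=\zeta_j^l(z)\in\CC_+$ by $\zeta_l=w_l$ and $\zeta_j=T_j\zeta_{j+1}$. We put
\[
\phi_j=\frac{w_j-\zeta_j}{\zeta_j-w_j^*},\qquad\varrho_j=\Big|\frac{\zeta_j-w_j}{\zeta_j-\overline{w_j}}\Big|,\qquad
\Psi_j=-\log(1-\varrho_j^2)=2\log\cosh\frac{\hd(\zeta_j,w_j)}2.
\]
Then $|\phi_j|\le C\varrho_j\le C$, and $|\phi_j|=\varrho_j<1$ on $I$. The vector $(\zeta_j,1)^t$ is proportional to $e_j+\phi_je_j^*$. So \eqref{eq:ab} gives the Schur recursion
\begin{equation}\label{eq:schur}
\phi_j=\frac{\beta_j+\omega_j\phi_{j+1}}{1+\omega_j\beta_j^*\phi_{j+1}},\qquad\phi_l=0,\qquad\text{where }\omega_j=\frac{\alpha_j^*}{\alpha_j}.
\end{equation}
For $M$ large, independently of $k$ and $l$, we have $|\omega_j\beta_j^*\phi_{j+1}|\le\frac12$. We set
\[
f=\sum_{j=k}^{l-1}\Log\big(1+\omega_j\beta_j^*\phi_{j+1}\big),\qquad E=\Big(\sum_{j=k}^{l-1}F_j\Big)^{2/q}.
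\]
The function $f$ is holomorphic in $Q$ and continuous on $\overline Q$. By \eqref{eq:epsF} and $q\le2$, we have $\sum_{j=k}^{l-1}\eps_j^2\le E\le1$.

\begin{lemma}\label{lem:key}
If $z\in\overline Q$ and $y=\Im z>0$, then $\Psi_k(z)+|f(z)|\le CE/y$, with $C$ independent of $k,l,z$.
\end{lemma}
\begin{proof}
Let $\tilde w_j=T_jw_{j+1}$. By \eqref{eq:ab}, $\tilde w_j=w_j+O(\eps_j)$, so for $M$ large $\hd(\tilde w_j,w_j)\le C\eps_j$ and $\Im\tilde w_j\le C$. The final translation in $T_j$ preserves the difference of two points and raises their imaginary parts by $y/\fa_j$. Together with the Schwarz--Pick lemma, this gives
\[
\sinh^2\frac{\hd(\zeta_j,\tilde w_j)}2\le\Big(1-\frac y{\fa_j\Im\tilde w_j}\Big)\sinh^2\frac{\hd(\zeta_{j+1},w_{j+1})}2.
\]
Since $\log(1+(1-t)s)\le\log(1+s)-ts/(1+s)$, it follows that
\[
2\log\cosh\frac{\hd(\zeta_j,\tilde w_j)}2\le\Psi_{j+1}-\frac{cy}{\sigma_j}\varrho_{j+1}^2,\qquad\tanh\frac{\hd(\zeta_j,\tilde w_j)}2\le\varrho_{j+1}.
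\]
The function $2\log\cosh(t/2)$ has derivative $\tanh(t/2)$ and second derivative at most $\frac12$. Replacing $\tilde w_j$ by $w_j$ therefore yields
\begin{equation}\label{eq:lyap}
\Psi_j+\frac{cy}{\sigma_j}\varrho_{j+1}^2\le\Psi_{j+1}+C\eps_j\varrho_{j+1}+C\eps_j^2.
\end{equation}
Put
\[
S=\sum_{j=k}^{l-1}\eps_j\varrho_{j+1},\qquad H^2=\max_{k\le j\le l}\Psi_j+y\sum_{j=k}^{l-1}\frac{\varrho_{j+1}^2}{\sigma_j}.
\]
Summing \eqref{eq:lyap} and using $\Psi_l=0$, we get $H^2\le C(S+E)$.

Next we bound $S$. Note that $\varrho_j^2\le\Psi_j\le H^2$. The indices with $F_j=\eps_j$ contribute at most $H\sum F_j\le HE^{1/2}$. Other indices occur only if $q>1$. For them we use H\"older's inequality with $q'=q/(q-1)\ge2$, which bounds their contribution by
\[
\Big(\sum F_j\Big)^{1/q}\Big(\sum\frac{\varrho_{j+1}^{q'}}{\sigma_j}\Big)^{1/q'}\le E^{1/2}Hy^{-1/q'}.
\]
Hence $S\le2H(E/y)^{1/2}$. Combining the two inequalities gives $H^2+S\le CE/y$. Finally, $|f|\le CS$.
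\end{proof}

We turn to the real line. Let $(u_n)$ be a generalized eigenvector whose initial values depend continuously on $x\in I$. We define its complex Pr\"ufer variable
\[
\Pi_n=\sqrt{\frac{\fa_n}{\Im w_n}}\,\big(u_{nN+i-1}-w_nu_{nN+i}\big).
\]
Uniformly on $I$, $|\Pi_n|^2$ is comparable to $\fa_n(u_{nN+i-1}^2+u_{nN+i}^2)$; in particular $\Pi_n\neq0$. The expression in parentheses is $\det(\mathbf u_n,e_n)$, where $\mathbf u_n=(u_{nN+i-1},u_{nN+i})^t$, and
\[
\det(\mathbf u_{n+1},e_{n+1})=\det Y_n\cdot\det(\mathbf u_n,Y_n^{-1}e_{n+1}).
\]
Taking the determinant of \eqref{eq:ab} with its complex conjugate gives $\fa_{n+1}\Im w_{n+1}=|\alpha_n|^2(1-|\beta_n|^2)\,\fa_n\Im w_n$. Hence
\begin{equation}\label{eq:prufer}
\Pi_{n+1}=\frac{\alpha_n}{|\alpha_n|}\cdot\frac{\Pi_n+\beta_n\overline{\Pi_n}}{\sqrt{1-|\beta_n|^2}}.
\end{equation}
Consequently,
\begin{equation}\label{eq:Z}
\Pi_n=Z_n\exp\Big(-\ii\varsigma\sum_{j=M}^{n-1}\theta_j\Big),\qquad Z_n=\Pi_Me^{L_n},
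\end{equation}
where, with $\pi_j=\overline{\Pi_j}/\Pi_j$,
\[
L_n=\sum_{j=M}^{n-1}\Big(\Log(1+\beta_j\pi_j)-\tfrac12\log(1-|\beta_j|^2)\Big).
\]

\begin{proposition}\label{prop:weak}
For every compact $J\subset(x_-,x_+)$ there is $C_J$ such that, for $M\le k<l$ and $0<t\le1$,
\begin{equation}\label{eq:weak}
\big|\{x\in J:|L_l(x)-L_k(x)|>t\}\big|\le\frac{C_J}{t^2}\Big(\sum_{j=k}^{l-1}F_j\Big)^{2/q}.
\end{equation}
Moreover, $\sup_l\int_I\chi\,(\Re L_l)^+\ud x<\infty$.
\end{proposition}
\begin{proof}
On $I$ we have $|\omega_j|=1$ and $\beta_j^*=\overline{\beta_j}$. By \eqref{eq:prufer}, $\pi_{j+1}=\omega_j(\pi_j+\overline{\beta_j})/(1+\beta_j\pi_j)$. So \eqref{eq:schur} gives
\[
(1+\beta_j\pi_j)(1+\phi_{j+1}\pi_{j+1})=(1+\omega_j\overline{\beta_j}\phi_{j+1})(1+\phi_j\pi_j).
\]
All four factors have positive real part, so we may take principal logarithms and sum over $j$. This yields
\begin{equation}\label{eq:incr}
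L_l-L_k=f+\Log(1+\phi_k\pi_k)+O(E).
\end{equation}
By \eqref{eq:schur} we also have $1-|\phi_j|^2=(1-|\beta_j|^2)(1-|\phi_{j+1}|^2)\,|1+\omega_j\overline{\beta_j}\phi_{j+1}|^{-2}$. Hence
\begin{equation}\label{eq:Ref}
2\Re f=\Psi_k+O(E)\qquad\text{on }I.
\end{equation}
By Lemma~\ref{lem:key}, $|\chi f|\le CE$ on $\Gamma$. Cauchy's theorem and \eqref{eq:Ref} now give
\begin{equation}\label{eq:entropy}
\int_I\chi|\phi_k|^2\ud x\le\int_I\chi\Psi_k\ud x\le2\Re\int_\Gamma\chi f\ud z+CE\le CE.
\end{equation}
For $k=M$, \eqref{eq:incr} and \eqref{eq:Ref} show that $\Re L_l\le\frac12\Psi_M+C$. So \eqref{eq:entropy} proves the last assertion.

To control $\Im f$ we use a variant of Kolmogorov's argument for conjugate functions. If $C_1$ is large, then $g=\chi f+C_1E$ has non-negative real part on $\partial Q$, and hence in $Q$. Thus $g/(1+g)$ is holomorphic in $Q$ and is $O(E)$ on $\Gamma$. Since $|g/(1+g)|^2\le\Re\big(g/(1+g)\big)$, we obtain
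\[
\int_I\Big|\frac g{1+g}\Big|^2\ud x\le\Re\int_\Gamma\frac g{1+g}\ud z\le CE.
\]
Therefore $|\{x\in I:|g|>t\}|\le CE/t^2$ for $0<t\le1$. As $\chi$ is bounded below on $J$, this estimate, \eqref{eq:entropy} and \eqref{eq:incr} give \eqref{eq:weak} when $E/t^2$ is small. Otherwise \eqref{eq:weak} is trivial.
\end{proof}

\begin{proposition}\label{prop:conv}
The sequence $(L_n)$ converges in measure on $I$ to a finite function $L$. The convergence holds almost everywhere if $q<2$, and uniformly if $q=1$.
\end{proposition}
\begin{proof}
By \eqref{eq:weak}, the sequence is Cauchy in measure. By \eqref{eq:epsF},
\begin{equation}\label{eq:step}
|L_{n+1}-L_n|\le C\eps_n\le CF_n^{1/q},
\end{equation}
which settles the case $q=1$.

For $1<q<2$ we subdivide according to the mass of $(F_n)$, as in \cite{CK}, and follow the proof of Kolmogorov's continuity criterion. The numbers $t_n=\sum_{j\ge n}F_j$ decrease strictly to zero. Let $\calL(t)$, $0<t\le1$, be the continuous function that equals $L_n$ at $t_n$, is affine on each $[t_{n+1},t_n]$, and is constant on $[t_M,1]$. On each of these intervals, \eqref{eq:step} gives $|\calL(t)-\calL(t')|\le C|t-t'|^{1/q}$. For general $t<t'$ we apply \eqref{eq:weak} between the extreme nodes in $[t,t']$, and get
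\[
\big|\{x\in J:|\calL(t)-\calL(t')|>\lambda\}\big|\le C_J|t-t'|^{2/q}\lambda^{-2},\qquad0<\lambda\le1.
\]
Choose $\kappa>0$ with $2\kappa<2/q-1$. The set of $x\in J$ for which
\[
\max_{1\le j<2^s}\big|\calL((j+1)2^{-s})-\calL(j2^{-s})\big|>2^{-\kappa s}
\]
has measure at most $C_J2^{s(1-2/q+2\kappa)}$. By the Borel--Cantelli lemma, almost every $x$ lies in only finitely many of these sets. Fix such an $x$, a large $s$, and $0<t\le2^{-s}$. The points $2^{-m}\lceil2^mt\rceil$, $m\ge s$, start at $2^{-s}$ and tend to $t$. Two consecutive ones are equal or differ by $2^{-m-1}$. Hence $|\calL(t)-\calL(2^{-s})|\le\sum_{m>s}2^{-\kappa m}$, and so $\calL(t)$ has a limit as $t\to0$.
\end{proof}

\section{Approximation procedure}\label{sec:approx}
The moment problem may be indeterminate, so we have to select a measure. From now on $\Pi_n$, $Z_n$ and $L_n$ refer to $u=p$ unless stated otherwise, and $Z=\Pi_Me^L$. Thus $Z$ is finite and non-zero almost everywhere on $I$.

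Put $a_{-1}=1$, which extends \eqref{eq:rec} and \eqref{eq:onestep} to $n=0$, with $p_{-1}=0$. Let $(\tilde p_n)$ be the solution with $\tilde p_{-1}=-1$ and $\tilde p_0=0$. In this section $k=nN+i$. For $\Im z\ge0$ and $\zeta\in\CC_+$, let
\[
\fm_n(z,\zeta)=-\frac1{(B_{k-1}(z)\cdots B_0(z))^{-1}\cdot\zeta}.
\]
By \eqref{eq:onestep}, $\fm_n(z,\cdot)$ is a holomorphic self-map of $\CC_+$, and $|\fm_n(z,\zeta)|\le1/\Im z$. The solution $\psi=\tilde p+\fm_n(z,\zeta)p$ satisfies $\psi_{k-1}=\zeta\psi_k$. Constancy of the Wronskian of $\psi$ and $p$ gives
\begin{equation}\label{eq:wr}
\fa_n\psi_k\,(p_{k-1}-\zeta p_k)=1.
\end{equation}
For $z\in\CC_+$ the ratio $\tau=p_{k-1}/p_k$ has negative imaginary part, by \eqref{eq:rec}.

The function $\hat w_n$ extends from $\Omega\cap\CC_+$ to a holomorphic self-map of $\CC_+$. Indeed, for $z\in\CC_+$, \eqref{eq:onestep} shows that $T_n$ maps the closed half-plane into itself and fixes no point of $\RR\cup\{\infty\}$. So it has a fixed point in $\CC_+$. Since $T_n$ is not an automorphism of $\CC_+$, this point is unique and attracting, and hence depends holomorphically on $z$.

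\begin{proposition}\label{prop:nu}
The functions $\fm_n(z,\hat w_n(z))$ converge on $\CC_+$ to $m(z)=\int(t-z)^{-1}\ud\nu(t)$, where $\nu$ is a probability measure with respect to which $(p_n)$ are orthonormal. For $n\ge M$ we have $m(z)=\fm_n(z,\zeta_n^\infty(z))$ with a holomorphic $\zeta_n^\infty:\CC_+\to\CC_+$. On $\overline Q\cap\CC_+$, pointwise,
\[
\zeta_n^\infty-w_n\to0\qquad\text{and}\qquad\fm_n(z,w_n(z))\to m(z).
\]
\end{proposition}
\begin{proof}
Let $z\in\overline Q\cap\CC_+$. By Lemma~\ref{lem:key}, $\sup_{l>j}\hd(\zeta_j^l,w_j)\to0$ as $j\to\infty$. For $n<j<l$, the Schwarz--Pick lemma gives $\hd(\zeta_n^l,\zeta_n^j)\le\hd(\zeta_j^l,w_j)$. So $\zeta_n^l$ converges, as $l\to\infty$, to a point $\zeta_n^\infty\in\CC_+$, and $\hd(\zeta_n^\infty,w_n)\to0$.

Replacing the terminal value $w_l$ by $\hat w_l$ moves $\zeta_n^l$ by at most $\hd(w_l,\hat w_l)$, which tends to zero. The modified functions are holomorphic self-maps of $\CC_+$. By Vitali's theorem they converge on all of $\CC_+$ to a holomorphic self-map $\zeta_n^\infty$. It follows that $\fm_l(z,\hat w_l(z))$ converges to $m(z)=\fm_n(z,\zeta_n^\infty(z))$. Also $\hd(\fm_n(z,w_n),m)\le\hd(w_n,\zeta_n^\infty)\to0$ on $\overline Q\cap\CC_+$.

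It remains to identify $m$. Let $\mu_j$ be the moments common to all orthogonality measures. Since $\Im\tau(\ii y)\sim-\fa_n/y$ as $y\to\infty$, \eqref{eq:wr} gives
\[
m+\frac{\tilde p_k}{p_k}=\frac1{\fa_np_k^2(\tau-\zeta_n^\infty)}=O(y^{1-2k})\qquad\text{at }z=\ii y.
\]
The Pad\'e approximant satisfies $\tilde p_k/p_k=\sum_{j<2k}\mu_jz^{-j-1}+O(z^{-2k-1})$. As $k$ is arbitrarily large, $m(\ii y)$ has the asymptotic expansion $-\sum_j\mu_j(\ii y)^{-j-1}$. By the Hamburger--Nevanlinna theorem \cite[Theorem 3.2.1]{Akh}, a holomorphic self-map of $\CC_+$ with this expansion is the Stieltjes transform of a measure with moments $\mu_j$.
\end{proof}

The first assertion shows that $\nu$ does not depend on $K$. If $g$ is holomorphic on $\Omega$ and real on $\Omega\cap\RR$, then
\begin{equation}\label{eq:inv}
\Im\int_\Gamma\chi gm\ud z=\pi\int_I\chi g\ud\nu.
\end{equation}
Indeed, $\chi(z)g(z)/(t-z)$ is bounded for $z\in\Gamma$ and $t\in\RR$, so Fubini's theorem applies. Its integral over $\Gamma$ has imaginary part $\pi\chi(t)g(t)$ for $t\in I$, and is real for $t\notin I$.

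The next proof uses an analogue of Khrushchev's formula \cite{Khr}.

\begin{proposition}\label{prop:L2}
We have $\nu'=1/(\pi|Z|^2)$ almost everywhere on $I$, and
\[
\int_I\chi|Z_n-Z|^2\nu'\ud x+\int_I\chi|Z_n|^2\ud\nu_{\mathrm s}\to0.
\]
\end{proposition}
\begin{proof}
We first bound $\nu'$ from below. For $x\in I$, take $\zeta=w_n(x)$ in \eqref{eq:wr}. Constancy of the Wronskian of $\psi$ and $\overline\psi$ gives
\[
\Im\fm_n(x,w_n)=\fa_n|\psi_k|^2\Im w_n=|Z_n|^{-2}.
\]
For a real polynomial $g$, Cauchy's theorem, dominated convergence and \eqref{eq:inv} yield
\[
\int_I\frac{\chi g}{|Z_n|^2}\ud x=\Im\int_\Gamma\chi(z)g(z)\,\fm_n(z,w_n(z))\ud z\longrightarrow\pi\int_I\chi g\ud\nu.
\]
By Fatou's lemma and the Weierstrass theorem, $\int_I\chi g|Z|^{-2}\ud x\le\pi\int_I\chi g\ud\nu$ for all continuous $g\ge0$. Hence
\begin{equation}\label{eq:lower}
\pi|Z|^2\nu'\ge1\qquad\text{almost everywhere on }I.
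\end{equation}

Next we claim that
\begin{equation}\label{eq:norm}
\int_I\chi|Z_n|^2\ud\nu\longrightarrow\frac1\pi\int_I\chi\ud x.
\end{equation}
Let $\psi=\tilde p+mp$, and write $w=w_n$ and $\zeta=\zeta_n^\infty$. On $\Omega\cap\CC_+$ define
\[
\mathcal H_n=\frac{\ii\fa_n}{w-w^*}\Big((p_{k-1}-wp_k)(\psi_{k-1}-w^*\psi_k)+(p_{k-1}-w^*p_k)(\psi_{k-1}-w\psi_k)\Big).
\]
Then $\mathcal H_n=V_nm+\tilde V_n$, where $V_n$ and $\tilde V_n$ are holomorphic on $\Omega$ and real on $\Omega\cap\RR$, and $V_n=|Z_n|^2$ on $I$. By \eqref{eq:inv}, the left-hand side of \eqref{eq:norm} equals $\pi^{-1}\Im\int_\Gamma\chi\mathcal H_n\ud z$. On the other hand, by \eqref{eq:wr},
\[
\mathcal H_n=\ii\,\frac{(\tau-w)(\zeta-w^*)+(\tau-w^*)(\zeta-w)}{(w-w^*)(\tau-\zeta)}
=\ii+2\ii\,\frac{\zeta-w}{w-w^*}\Big(1+\frac{\zeta-w^*}{\tau-\zeta}\Big).
\]
Since $|\tau-\zeta|\ge\Im\zeta$, we get
\[
|\mathcal H_n-\ii|\le C|\zeta-w|\,\frac{1+|\zeta|}{\Im\zeta}\le C\,\frac{1+|\zeta|^2}{\Im\zeta}=2C\cosh\hd(\zeta,\ii).
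\]
The first bound and Proposition~\ref{prop:nu} show that $\mathcal H_n\to\ii$ at the non-real points of $\Gamma$. Fix $z_0\in Q$. The points $\zeta_n^\infty(z_0)$ stay in a compact subset of $\CC_+$, so the Schwarz--Pick lemma gives $\hd(\zeta_n^\infty(z),\ii)\le C+\hd(z,z_0)$. Hence $|\mathcal H_n|\le C/\Im z$ on $\Gamma$, and \eqref{eq:norm} follows by dominated convergence.

Finally, \eqref{eq:lower}, Fatou's lemma and \eqref{eq:norm} give
\[
\frac1\pi\int_I\chi\ud x\le\int_I\chi|Z|^2\nu'\ud x\le\liminf_{n\to\infty}\int_I\chi|Z_n|^2\nu'\ud x\le\lim_{n\to\infty}\int_I\chi|Z_n|^2\ud\nu=\frac1\pi\int_I\chi\ud x.
\]
So equality holds in \eqref{eq:lower}, the integrals against $\nu_{\mathrm s}$ tend to zero, and the norms of $Z_n$ in $L^2(I,\chi\nu'\ud x)$ converge to the norm of $Z$. Together with convergence in measure, this implies convergence in that space.
\end{proof}

\section{The exact asymptotic of orthogonal polynomials}\label{sec:exact}
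Recall that $\chi$ is bounded below on $K$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
It suffices to consider $x\in K$. If $q=1$, then \eqref{eq:step} bounds $|L_n|$ uniformly in $n$, $x$ and the generalized eigenvector. So $|\Pi_n|$ is comparable to $|\Pi_M|$, and hence to $(u_0^2+u_1^2)^{1/2}$. The indices $n<M$ are handled by continuity.

If $q<2$, apply Proposition~\ref{prop:conv} to the solutions with initial values $(1,0)$ and $(0,1)$. For almost every $x$ the matrices $\sqrt{\fa_n}\,B_{nN+i-1}(x)\cdots B_1(x)$ are then bounded. Their determinant is $a_0$, so their inverses are bounded as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\nu$ be given by Proposition~\ref{prop:nu}. By Proposition~\ref{prop:L2}, $\log(1/\nu')\le C+2(\Re L)^+$. The right-hand side is integrable over $K$, by Proposition~\ref{prop:weak} and Fatou's lemma. If $q=1$, then $Z_n\to Z$ uniformly, and $Z$ is continuous and has no zeros. In this case Proposition~\ref{prop:L2} shows that $\nu_{\mathrm s}(K)=0$ and that $\nu'$ is continuous and positive.

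Let $k=nN+i$. Since $\hat w_n$ and its conjugate are the fixed points of $Y_n$,
\[
p_kp_{k+N-1}-p_{k-1}p_{k+N}=-[Y_n]_{2,1}\,|p_{k-1}-\hat w_np_k|^2.
\]
By \eqref{eq:imw} and Proposition~\ref{prop:w}, $g_n=\pi|Z_n|^2(1+o(1))$ uniformly on $K$. The assertions about $g_n$ now follow from Propositions~\ref{prop:conv} and~\ref{prop:L2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By the definition of $\Pi_n$ and \eqref{eq:Z},
\[
\sqrt{\fa_n\Im w_n}\;p_{nN+i}=-\Im\Pi_n=-\Im\Big(Z_n\exp\Big(-\ii\varsigma\sum_{j=M}^{n-1}\theta_j\Big)\Big).
\]
Let $\arg Z=\arg\Pi_M+\Im L$, with a continuous branch of $\arg\Pi_M$. Put $\eta=-\arg Z$ if $\varsigma=1$, and $\eta=\arg Z+\pi$ if $\varsigma=-1$. With $Z$ in place of $Z_n$, the right-hand side becomes $|Z|\sin\big(\sum_{j=M}^{n-1}\theta_j+\eta\big)$. By \eqref{eq:imw} and Proposition~\ref{prop:L2}, the amplitude in \eqref{eq:main} is $|Z|/\sqrt{\Im\hat w_n}$. Therefore
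\[
|\calR_n|\le C|Z_n-Z|+C|Z|\sup_K|w_n-\hat w_n|,\qquad\fa_np_{nN+i}^2\le C|Z_n|^2.
\]
Part (i) follows from Proposition~\ref{prop:L2}, and parts (ii) and (iii) from Proposition~\ref{prop:conv}. The properties of $\theta_j$ were established in Section~\ref{sec:diag}.
\end{proof}

\section{Sharpness}\label{sec:sharp}
In this section we prove Theorem~\ref{thm:D}. Here $Y_n=B_n$.

\begin{proof}[Proof of (i), (iii) and (iv)]
For (i), let $b_n\equiv0$, $a_{2k}=(k+1)/(k+2)$ and $a_{2k+1}=1$. Then $\|\Delta Y_n\|=O(1/n)$, while $p_{2k+1}(0)=0$ and $|p_{2k}(0)|=1/(k+1)$. So $0$ is an eigenvalue of $A$.

For (iii), take $1/q<\kappa<1/2$ and $b_n=U_n(n+1)^{-\kappa}$, where the $U_n$ are independent and uniformly distributed on $[-1,1]$. By \cite[Section 8]{KLS}, the spectral measure is almost surely pure point. For $j\ge1$ we have $\|\Delta^jY_n\|\le C2^jn^{-\kappa}$, and hence
\[
\big(\|\Delta^jY_n\|/j!\big)^{1/j}\le Cj^{-1}n^{-\kappa/j}\le C/\log n.
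\]

For (iv), let $a_n=n+1$ and $b_n=(-1)^n$. Then $\Lambda=\RR$, $\|\Delta Y_n\|=O(1/n)$, and the Carleman condition holds. The diagonal and off-diagonal parts of $A$ anticommute. So $\|Av\|\ge\|v\|$ for finitely supported $v$, and $A$ has no spectrum in $(-1,1)$.
\end{proof}

For (ii) we use polynomials orthogonal on the unit circle; see \cite[Sections 1.3, 3.2, 5.2 and 13.1]{Simon} for the facts quoted below. A sequence $(\gamma_n)\subset(-1,1)$ of Verblunsky coefficients defines monic polynomials $\Phi_n$ with reversed polynomials $\Phi_n^\sharp$, which have no zeros in the closed disc. We normalize logarithms to vanish at $z=0$. The proof of the next lemma is Denisov's construction \cite{Den26}, with symmetric bumps to make the coefficients real.

\begin{lemma}\label{lem:opuc}
There is a real sequence $(\gamma_n)\in\ell^2$ such that $\log\Phi_n^\sharp(e^{\ii t})$ diverges for every $t\in[\pi/3,2\pi/3]$.
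\end{lemma}
\begin{proof}
A finite block $\gamma_k,\dots,\gamma_{l-1}$ has Wall polynomials $\mathsf A,\mathsf B$. Here $\mathsf B(0)=1$, the polynomial $\mathsf B$ has no zeros in the closed disc, $|\mathsf B|^2-|\mathsf A|^2=\prod(1-\gamma_j^2)$ on the circle, and $\Phi_l^\sharp=\mathsf B\Phi_k^\sharp-z\mathsf A\Phi_k$. If $|\mathsf A/\mathsf B|\le\frac12$, then on the circle
\begin{equation}\label{eq:wall}
\big|\log\Phi_l^\sharp-\log\Phi_k^\sharp-\log\mathsf B\big|\le2|\mathsf A/\mathsf B|.
\end{equation}

Fix $0<\epsilon\le1/8$ and a large integer $J$. For $0\le j<J$, let $I_j=[\pi j/J,\pi(j+1)/J]$. Choose a smooth even function $\mathsf h_j$ on the circle, supported in the interior of $I_j\cup(-I_j)$, with $0\le\mathsf h_j\le\epsilon^2$ and $\int_{I_j}\mathsf h_j\ge\epsilon^2/J$. Let $\mathsf f_j$ be the outer function with $\mathsf f_j(0)>0$ and
\[
-\tfrac12\log(1-|\mathsf f_j|^2)=\mathsf h_j+\epsilon^2J^{-2}
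\]
on the circle. Then $\sum_j|\mathsf f_j|\le3\epsilon$ on the circle. Each $\mathsf f_j$ is smooth on the closed disc and has real Taylor coefficients. So its Schur parameters are real and, by the theorems of Geronimus and Baxter, summable. Consequently, for their truncations, $\mathsf A/\mathsf B$ converges uniformly to $\mathsf f_j$, and $\Im\log\mathsf B$ converges uniformly to the conjugate function $\tilde{\mathsf h}_j$. The sum of their squares is at most the mean of $-\log(1-|\mathsf f_j|^2)$, which is at most $4\epsilon^2/J$.

Let $t\in I_j\cap[\pi/3,2\pi/3]$. Since $0<\cos s-\cos t\le t-s$ for $0\le s<t$,
\[
\sum_{m=0}^{j-2}\tilde{\mathsf h}_m(t)=\frac1\pi\sum_{m=0}^{j-2}\int_{I_m}\frac{\mathsf h_m(s)\sin t}{\cos s-\cos t}\ud s\ge c\epsilon^2\log J.
\]
Concatenate sufficiently long truncations for $j=0,\dots,J-1$. The resulting finite string has $\ell^2$ norm at most $2\epsilon$. By \eqref{eq:wall}, whatever coefficients precede it, $\Im\log\Phi_n^\sharp(e^{\ii t})$ increases by at least $c\epsilon^2\log J-C\epsilon$ along an initial part of the string. This exceeds $1$ for $J$ large. It remains to concatenate such strings for $\epsilon=2^{-3},2^{-4},\dots$.
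\end{proof}

\begin{proof}[Proof of (ii)]
Take $(\gamma_n)$ from Lemma~\ref{lem:opuc} and map the corresponding measure to $[-2,2]$ by $x=2\cos t$. The Geronimus relations, with $\gamma_{-1}=-1$, read
\[
a_n^2=(1-\gamma_{2n-1})(1-\gamma_{2n}^2)(1+\gamma_{2n+1}),\qquad b_n=(1-\gamma_{2n-1})\gamma_{2n}-(1+\gamma_{2n-1})\gamma_{2n-2}.
\]
So $(a_n-1),(b_n)\in\ell^2$. Up to summable terms both sequences telescope, so $\sum(a_n-1)$ and $\sum b_n$ converge. Moreover, by Szeg\H{o}'s formula,
\[
p_n(2\cos t)=\Re\big(G_ne^{-\ii nt}\big),\qquad G_n=c_n\Phi_{2n}^\sharp(e^{\ii t}),
\]
where the constants $c_n$ have a positive finite limit.

Fix $r$ and $x=2\cos t\in[-1,1]$. For large $j$, the phase $\theta_j(x)$ is a fixed real-analytic function of the coefficients with indices between $j-1$ and $j+2r+3$. It equals $t$ when $a\equiv1$ and $b\equiv0$. By Taylor's formula, $\sum(\theta_j(x)-t)$ converges.

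Suppose that $0<\nu'(x)<\infty$ and $\calR_n(x)\to0$. Then $p_n(x)=\Re(Ge^{-\ii nt})+o(1)$ for some $G\ne0$. Since $G_{n+1}/G_n\to1$, both $\Re((G_n-G)e^{-\ii nt})$ and $\Re((G_n-G)e^{-\ii(n+1)t})$ are $o(1+|G_n|)$. As $\sin t\ne0$, this forces $G_n\to G$. The increments of $\log\Phi_n^\sharp(e^{\ii t})$ tend to zero, so this sequence converges, which contradicts Lemma~\ref{lem:opuc}.
\end{proof}

\section{Applications}\label{sec:appl}
\subsection{Bounded coefficients}
Let $\Delta_Nb_n=b_{n+N}-b_n$. For $q=2$, the next result extends the local Szeg\H{o} condition of \cite{Den09,KS,LL} from $r=1$ to all orders, and adds the asymptotic formula.

\begin{corollary}\label{cor:bounded}
Let $\sup_n(a_n+a_n^{-1}+|b_n|)<\infty$, and let $(\Delta_N^ra_n),(\Delta_N^rb_n)\in\ell^q$ for some $r\in\NN$ and $1\le q\le2$. Then $(Y_n)\in\calD_{2r+2}^q$ for every $i$, so Theorems~\ref{thm:B} and~\ref{thm:C} apply. If $N=1$, then up to a set of Lebesgue measure zero,
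\[
\{x:\nu'(x)>0\}=\Big[\limsup_{n\to\infty}(b_n-2a_n),\ \liminf_{n\to\infty}(b_n+2a_n)\Big].
\]
\end{corollary}
\begin{proof}
Let $\xi_n$ be the vector of the coefficients that enter $Y_n$. Then $Y_n=G(\xi_n)$, where $G$ is holomorphic near the closure of $\{\xi_n\}$. Put $R=2r+2$. By \eqref{eq:newton1}, for large $n$ the function $G\circ P_{n,r-1}$ is holomorphic and bounded on a disc of radius $c/h_{n,r-1}$. So its $R$th difference at $0$ is $O(h_{n,r-1}^R)$. By \eqref{eq:newton2},
\[
\|\Delta^RY_n\|\le Ch_{n,r-1}^R+C\sum_{l=0}^R\|\Delta^r\xi_{n+l}\|,
\]
which belongs to $\ell^q$ by Lemma~\ref{lem:GN}.

If $N=1$, then $\Delta a_n,\Delta b_n\to0$, and $\Lambda$ is the interior of the stated interval. Theorem~\ref{thm:B} gives one inclusion. By the theorem of Last and Simon \cite{LS}, up to a null set $\{\nu'>0\}$ is contained in the spectrum of any right limit of $A$. The right limits have constant coefficients $a,b$ and spectrum $[b-2a,b+2a]$, which gives the other inclusion.
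\end{proof}

If in addition the coefficients are asymptotically $N$-periodic, then $\Lambda$ is the union of the open bands of the periodic limit. So $\nu'>0$ almost everywhere on the essential spectrum.

The first example from the introduction is covered by Corollary~\ref{cor:bounded}, since $\Delta^r\cos(n^\gamma)=O(n^{-r(1-\gamma)})$. For \eqref{eq:example}, the function $\cos(z/\log^\gamma z)/\log z$ is bounded on the discs $|z-n|\le\log^\gamma n$. Cauchy's inequality gives $|\Delta^jb_n|\le Cj!\,(2/\log^\gamma n)^j$ for $j\le\log n$ and large $n$, which implies \eqref{eq:Dinf}. On the other hand, $(\Delta b_n)$ lies in no $\ell^s$ with $s<\infty$. By Lemma~\ref{lem:GN}, this example is in no class $\calD_r^2$ with finite $r$.

\subsection{Unbounded coefficients}
For $N=1$ the matrix $Y_n$ is affine in $a_{n-1}/a_n$, $1/a_n$ and $b_n/a_n$, so \eqref{eq:Dq} can be checked on these three sequences. For instance, let
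\[
a_n=\sqrt{n+1},\qquad b_n=a_n\big(\cos(n^\gamma)+c_n\big),\qquad0<\gamma<1,\qquad\sum_n\sqrt n\,c_n^2<\infty.
\]
Then $(Y_n)\in\calD_r^2$ for large $r$, and $\Lambda=\RR$. Hence $\log\nu'$ is locally integrable on $\RR$, and Theorem~\ref{thm:C}(i) holds on every compact interval. If $c_n\equiv0$, then Theorem~\ref{thm:C}(iii) holds, although $(Y_n)$ has no limit.

\begin{remark}
In the periodically modulated setting of \cite[Section 7.2]{ST}, the matrices $B_{nN+i}(z)$ converge to constant real matrices $\mathcal B_i$. The matrices $Y_n$ converge to matrices $\mathcal X_i$ with negative discriminant, and $\mathcal X_{i+1}=\mathcal B_i\mathcal X_i\mathcal B_i^{-1}$. So $\mathcal B_i$ maps the fixed point of $\mathcal X_i$ in $\CC_+$ to that of $\mathcal X_{i+1}$. By the Schwarz--Pick lemma, the limit $m$ in Proposition~\ref{prop:nu} is the same for $i$ and $i+1$. Thus $\nu$ and the limit of the Tur\'an determinants do not depend on $i$, even when the Carleman condition fails, as was expected in \cite{ST}.
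\end{remark}

\begin{thebibliography}{99}
\bibitem{Akh} N.~I. Akhiezer, \emph{The classical moment problem and some related questions in analysis}, Oliver \& Boyd, 1965.
\bibitem{AG} A.~I. Aptekarev and J.~S. Geronimo, \emph{Measures for orthogonal polynomials with unbounded recurrence coefficients}, J. Approx. Theory 207 (2016).
\bibitem{CK} M. Christ and A. Kiselev, \emph{WKB and spectral analysis of one-dimensional Schr\"odinger operators with slowly varying potentials}, Comm. Math. Phys. 218 (2001).
\bibitem{DS} D. Damanik and B. Simon, \emph{Jost functions and Jost solutions for Jacobi matrices, I}, Invent. Math. 165 (2006).
\bibitem{DK} P. Deift and R. Killip, \emph{On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys. 203 (1999).
\bibitem{Den09} S.~A. Denisov, \emph{On a conjecture by Y. Last}, J. Approx. Theory 158 (2009).
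\bibitem{Den26} S.~A. Denisov, \emph{Pointwise behavior of $SU(1,1)$ nonlinear Fourier transform}, arXiv:2605.25108.
\bibitem{GVA} J.~S. Geronimo and W. Van Assche, \emph{Approximating the weight function for orthogonal polynomials on several intervals}, J. Approx. Theory 65 (1991).
\bibitem{GZ} L. Golinskii and A. Zlato\v{s}, \emph{Coefficients of orthogonal polynomials on the unit circle and higher-order Szeg\H{o} theorems}, Constr. Approx. 26 (2007).
\bibitem{KS} U. Kaluzhny and M. Shamis, \emph{Preservation of absolutely continuous spectrum of periodic Jacobi operators under perturbations of square-summable variation}, Constr. Approx. 35 (2012).
\bibitem{Khr} S. Khrushchev, \emph{Schur's algorithm, orthogonal polynomials, and convergence of Wall's continued fractions in $L^2(\mathbb T)$}, J. Approx. Theory 108 (2001).
\bibitem{Killip} R. Killip, \emph{Perturbations of one-dimensional Schr\"odinger operators preserving the absolutely continuous spectrum}, Int. Math. Res. Not. (2002).
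\bibitem{KK} A. Kim and A. Kiselev, \emph{Absolutely continuous spectrum of discrete Schr\"odinger operators with slowly oscillating potentials}, Math. Nachr. 282 (2009).
\bibitem{KLS} A. Kiselev, Y. Last and B. Simon, \emph{Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators}, Comm. Math. Phys. 194 (1998).
\bibitem{LL} Y. Last and M. Luki\'c, \emph{$\ell^2$ bounded variation and absolutely continuous spectrum of Jacobi matrices}, Comm. Math. Phys. 359 (2018), arXiv:1702.05245.
\bibitem{LS} Y. Last and B. Simon, \emph{Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators}, Invent. Math. 135 (1999).
\bibitem{MNT} A. M\'at\'e, P. Nevai and V. Totik, \emph{Asymptotics for orthogonal polynomials defined by a recurrence relation}, Constr. Approx. 1 (1985).
\bibitem{Mosz} M. Moszy\'nski, \emph{Slowly oscillating perturbations of periodic Jacobi operators in $l^2(\mathbb N)$}, Studia Math. 192 (2009).
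\bibitem{Nenciu} G. Nenciu, \emph{Linear adiabatic theory. Exponential estimates}, Comm. Math. Phys. 152 (1993).
\bibitem{Simon} B. Simon, \emph{Orthogonal polynomials on the unit circle}, Parts 1 and 2, Amer. Math. Soc., 2005.
\bibitem{Stolz} G. Stolz, \emph{Spectral theory for slowly oscillating potentials I. Jacobi matrices}, Manuscripta Math. 84 (1994).
\bibitem{ST} G. \'Swiderski and B. Trojan, \emph{Asymptotics of orthogonal polynomials with slowly oscillating recurrence coefficients}, J. Funct. Anal. 278 (2020), arXiv:1902.02341.
\end{thebibliography}

\end{document}
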